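\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.3cm,right=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IF}{\mathrm{IF}}

\begin{document}
\title[TB-sequences: rigidity and descriptive complexity]{Null sequences in precompact groups: rigidity and descriptive complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in an abelian group is a TB-sequence if it converges to zero in some precompact Hausdorff group topology. We prove that the TB-sequences of integers form a complete analytic set. This settles in the negative the question of whether they form a Borel set, as rigidity sequences were shown to do in [J. Anal. Math. \textbf{143} (2021), 313--347].

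More precisely, no Borel set separates the rigidity sequences $(u_n)$ such that $u_nx\to0 \pmod 1$ for uncountably many $x$ from those for which this happens only at $x=0$. We also determine the complexity of the TB-sequences in every countably infinite abelian group. Lastly, the sequences characterizing any given countable subgroup of the circle form a complete coanalytic set.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{TB-sequences and characterized subgroups}
A sequence $u=(u_n)_{n\in\N}$ in a countably infinite abelian group $G$ is a \emph{T-sequence} if it converges to $0$ in some Hausdorff group topology on $G$. It is a \emph{TB-sequence} if the topology can be taken precompact, that is, induced by an embedding of $G$ into a compact group, cf. \cite{BDMW,ZP}. Here $\N=\{0,1,\ldots\}$. We write $\TB(G)$ for the set of TB-sequences in $G$.

Put $\T:=\mathbb R/\Z$, and let $\|\cdot\|$ be the distance to $0$ in $\T$. Throughout, $X$ is the compact metrizable group of homomorphisms $G\to\T$, and $gx$ is the value of $x\in X$ at $g\in G$. The subgroup \emph{characterized} by $u$ is
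$$
\sH(u):=\Big\{x\in X:\lim_{n\to\infty}\|u_nx\|=0\Big\}.
$$
By a theorem of Comfort and Ross \cite{CR}, the precompact Hausdorff group topologies on $G$ are the weak topologies induced by the dense subgroups of $X$. Hence
\begin{equation}\label{eq:dense}
u\in\TB(G)\quad\Longleftrightarrow\quad \sH(u)\text{ is dense in }X,
\end{equation}
see \cite{BDMW,DMT}. If $G=\Z$, then $X=\T$, and the right-hand side just says that $\sH(u)$ is infinite.

The problem of reading the size of $\sH(u)$ off the sequence $u$ goes back to Eggleston \cite{Egg} and to Erd\H{o}s and Taylor \cite{ET}. For a strictly increasing sequence of positive integers, $\sH(u)$ is countable if the ratios $u_{n+1}/u_n$ are bounded, and uncountable if they tend to infinity. Moreover, every countable subgroup of $\T$ has the form $\sH(u)$ \cite{BDS,Bor}, and the same holds in every $X$ \cite{BSW,DK}. We refer to \cite{DDG} for a survey.

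These groups also occur in ergodic theory. A strictly increasing sequence $u$ of positive integers is a \emph{rigidity sequence} if some nonatomic Borel probability measure $\mu$ on $\T$ satisfies
$$
\lim_{n\to\infty}\int_\T\|u_nx\|\,\mathrm d\mu(x)=0.
$$
Equivalently, some nontrivial weakly mixing system is rigid along $u$, see \cite{BDLR,EG}. Badea, Grivaux, and Matheron \cite{BGM} showed that, for strictly increasing sequences of positive integers,
\begin{equation}\label{eq:chain}
\text{TB-sequence}\ \Longrightarrow\ \text{rigidity sequence}\ \Longrightarrow\ \text{T-sequence}.
\end{equation}
Neither implication can be reversed, by \cite{FK} and \cite{BGM}, respectively.

\subsection{Descriptive framework}
We give $G$ the discrete topology, so that $G^\N$ is a zero-dimensional Polish space. A subset of a Polish space is \emph{analytic} if it is a continuous image of a Borel set, and \emph{coanalytic} if its complement is analytic. Given a class $\Gamma$ of sets, a set $S\in\Gamma$ is \emph{$\Gamma$-complete} if each $\Gamma$-subset of a zero-dimensional Polish space is a continuous preimage of $S$. Complete analytic sets and complete coanalytic sets are not Borel.

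A \emph{tree} is a set of finite sequences in $\N$ which is closed under initial segments. The set $\Tr$ of all trees is closed in $\{0,1\}^{\N^{<\N}}$. A \emph{branch} of a tree is an infinite sequence all of whose finite initial segments belong to it. The set $\IF$ of trees which have a branch is complete analytic \cite[Theorem 27.1]{Kec}.

\section{Main results}

For the two larger classes in \eqref{eq:chain}, the following is known.

\begin{thm}\label{thm:known}
The T-sequences of integers and the rigidity sequences form Borel subsets of $\Z^\N$.
\end{thm}

The first claim comes from the criterion of Ruzsa \cite{Ruz} and of Zelenyuk and Protasov \cite{ZP}: $u$ is a T-sequence if and only if, for all integers $a\neq0$ and $r\ge1$, there is $m$ such that $a$ is not a sum of $r$ terms $\pm u_n$ with $n\ge m$. The second claim is proved in \cite{BGM}. This leaves the question of whether the TB-sequences form a Borel set too, cf. \cite[Section 6]{BGM}. We show that they do not. In particular, no criterion like the one above, which quantifies only over countable sets, can describe them.

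\begin{thm}\label{thm:main}
$\TB(\Z)$ is a complete analytic subset of $\Z^\N$.
\end{thm}

The complexity of a single subgroup $\sH(u)$, which is always $F_{\sigma\delta}$, is a different problem, studied for instance in \cite{DI,Leo}. Closer in spirit to Theorem \ref{thm:main} are the results of Tardivel \cite{Tar} and Godefroy \cite{God} that the Riesz sets and the Rosenthal sets do not form Borel families.

The upper bounds that we need hold in every group.

\begin{prop}\label{prop:upper}
Let $G$ be a countably infinite abelian group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{up:1} $\TB(G)$ is analytic.
\item\label{up:2} $\{u\in G^\N:\sH(u)\text{ is uncountable}\}$ is analytic.
\item\label{up:3} If $H\le X$ is countable, then $\{u\in G^\N:\sH(u)=H\}$ is coanalytic.
\item\label{up:4} If $\mathcal A\subseteq G^\N$ is Borel and $\sH(u)$ is countable for all $u\in\mathcal A$, then $\TB(G)\cap\mathcal A$ is Borel.
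\end{enumerate}
\end{prop}

By item \ref{up:4}, the strictly increasing TB-sequences of positive integers with bounded ratios form a Borel set. At the other extreme, all sequences whose ratios tend to infinity are TB-sequences. One could hope for a Borel criterion under a slight weakening of either growth condition, at least for sequences already known to be rigid. Our next result rules this out.

\begin{thm}\label{thm:growth}
Fix a real sequence $(\psi_n)$ with $\lim_n\psi_n=\infty$ and an integer $R\ge2$. Let $\mathcal A$ be one of the following sets\textup{:}
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{gr:a} the rigidity sequences with $u_{n+1}/u_n\le\psi_n$ for all large $n$\textup{;}
\item\label{gr:b} the rigidity sequences with $u_{n+1}/u_n\ge R$ for all $n$.
\end{enumerate}
Then no Borel subset of $\Z^\N$ contains $\{u\in\mathcal A:\sH(u)\text{ is uncountable}\}$ and is disjoint from $\{u\in\mathcal A:\sH(u)=\{0\}\}$.
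\end{thm}

Rigidity sequences with $\sH(u)=\{0\}$ were first constructed by Fayad and Kanigowski \cite{FK}. Theorem \ref{thm:growth} says that no additional Borel condition can exclude all such examples while retaining all TB-sequences.

In other groups, the complexity depends only on the exponent. Recall that $G$ has \emph{finite exponent} if $NG=\{0\}$ for some $N\ge1$.

\begin{thm}\label{thm:groups}
Let $G$ be a countably infinite abelian group. Then $\TB(G)$ is $F_{\sigma\delta}$-complete if $G$ has finite exponent, and complete analytic otherwise.
\end{thm}

The same construction shows that there is no Borel test for the countability of $\sH(u)$, nor for whether $u$ characterizes a prescribed countable group.

\begin{thm}\label{thm:char}
Suppose that $G$ has infinite exponent, and let $H\le X$ be countable. Then $\{u\in G^\N:\sH(u)\text{ is countable}\}$ and $\{u\in G^\N:\sH(u)=H\}$ are both complete coanalytic.
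\end{thm}

For the rigidity times of irrational rotations, we get the following counterpart of Theorem \ref{thm:known}.

\begin{cor}\label{cor:rotation}
The set of $u\in\Z^\N$ such that $\|u_nx\|\to0$ for some irrational $x$ is complete analytic.
\end{cor}

Our argument uses the countability of $H$ in an essential way, which suggests the next question.

\begin{question}
Let $H\neq\T$ be an uncountable characterized subgroup of $\T$. Is $\{u\in\Z^\N:\sH(u)=H\}$ necessarily non-Borel?
\end{question}

\section{Proofs}

We begin with some notation and three lemmas. Fix a translation-invariant compatible metric $d$ on $X$. A family $(\alpha_i)$ in $X$ is \emph{independent over} a subgroup $L$ if a finite sum $\sum_ic_i\alpha_i$, with $c_i\in\Z$, belongs to $L$ only when all the $c_i$ vanish.

Let $X^*$ be the compact group of all homomorphisms $X\to\T$, continuous or not, with the topology of pointwise convergence. This is the Bohr compactification of $G$, so $G$ is dense in it \cite[Theorem 1.8.2]{Rud}. The groups $X$ and $X^*$ are infinite and compact, hence have no isolated points. In particular, $G\setminus Z$ is dense in $X^*$ for each finite $Z$. Since $\T$ is divisible, every homomorphism from a subgroup of $X$ to $\T$ extends to an element of $X^*$.

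\begin{lem}\label{lem:generic}
Suppose that $G$ has infinite exponent, and let $L\le X$ be countable. Then $\{x\in X:kx\notin L\text{ for all }k\ge1\}$ is dense in $X$.
\end{lem}

\begin{proof}
For $k\ge1$ and $y\in L$, the closed set $\{x:kx=y\}$ is empty or a coset of $\{x:kx=0\}$. If it had an interior point, the latter subgroup would be open, hence of finite index $N$. Then $kNX=\{0\}$, and so $kNG=\{0\}$, a contradiction. The claim follows from the Baire category theorem.
\end{proof}

Finite pieces of Bohr sets were used to characterize countable subgroups in \cite{BSW,BDS,DK}. The next lemma is a weighted form of that idea. It is important that the set $P$ does not depend on the points $\alpha_i$.

\begin{lem}\label{lem:bohr}
For each finite $E\subseteq X$ and $\eta>0$, there is a finite set $P=P(E,\eta)\subseteq\langle E\rangle$, containing $0$, with the following property. Let $(\alpha_i)_{i\in I}$ be a finite family independent over $\langle E\rangle$, let $(w_i)_{i\in I}$ be positive reals, and put
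$$
B:=\{g\in G:\|ge\|<\eta\text{ for all }e\in E,\ \ \|g\alpha_i\|<w_i\text{ for all }i\in I\}.
$$
Then $B$ is infinite. Moreover, for all $\tau\in(0,1/6]$, $\delta>0$, and finite $Z\subseteq G$, there is a finite $B'\subseteq B\setminus Z$ such that each $x\in X$ with $\|gx\|\le\tau$ for all $g\in B'$ lies at distance less than $\delta$ from a point of
$$
Y:=\Big\{h+\sum_{i\in I}c_i\alpha_i:\ h\in P,\ c_i\in\Z,\ \sum_{i\in I}|c_i|w_i\le\tau\Big\}.
$$
\end{lem}

\begin{proof}
Define $U:=\{\chi\in X^*:\|\chi(e)\|<\eta\text{ for all }e\in E\}$ and
$$
P:=\{h\in\langle E\rangle:\|\chi(h)\|\le1/6\text{ for all }\chi\in U\}.
$$
The nonempty open set $U$ has Haar measure $\kappa>0$. The functions $\chi\mapsto e^{2\pi i\chi(h)}$, with $h\in P$, are orthonormal, and the integral of each of them over $U$ has real part at least $\kappa/2$. Hence $P$ is finite by Bessel's inequality.

Now let $V:=\{\chi\in U:\|\chi(\alpha_i)\|<w_i\text{ for all }i\in I\}$. This is a nonempty open set and $B=V\cap G$. Thus $B$ is infinite and $B\setminus Z$ is dense in $V$. Suppose that $\|gx\|\le\tau$ for all $g\in B\setminus Z$. Then
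\begin{equation}\label{eq:polar}
\forall\chi\in V,\qquad\|\chi(x)\|\le\tau.
\end{equation}
We claim that $x\in Y$.

Let $L$ be the group generated by $E$ and the $\alpha_i$. If $x\notin L$, some $\chi\in X^*$ vanishes on $L$ but not at $x$. After replacing $\chi$ with a multiple, we have $\|\chi(x)\|\ge1/3$, against \eqref{eq:polar}. Therefore $x=h+\sum_ic_i\alpha_i$ with $h\in\langle E\rangle$ and $c_i\in\Z$.

By independence, for each $\chi\in U$ there is $\chi'\in V$ which agrees with $\chi$ on $\langle E\rangle$ and vanishes at every $\alpha_i$. Then $\|\chi(h)\|=\|\chi'(x)\|\le\tau$, so $h\in P$. Similarly, for each $t\in[0,1)$ there is $\chi_t\in V$ which vanishes on $E$ and satisfies $\chi_t(\alpha_i)=tw_i\operatorname{sgn}(c_i)$ for all $i$. By \eqref{eq:polar}, we get $\|t\sum_i|c_i|w_i\|\le\tau<1/2$ for all $t\in[0,1)$. This forces $\sum_i|c_i|w_i\le\tau$, and proves the claim.

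Consequently, the open sets $\{x:\|gx\|>\tau\}$, with $g\in B\setminus Z$, cover the compact set $\{x:d(x,Y)\ge\delta\}$. A finite subcover gives $B'$.
\end{proof}

The last lemma is a sufficient condition for rigidity; compare \cite[Section 4]{BGM}. Its proof, in which atoms are moved one at a time, follows Fayad and Thouvenot \cite{FT}.

\begin{lem}\label{lem:rigid}
Let $u$ be a strictly increasing sequence of positive integers. Suppose that $D_\varepsilon:=\{x\in\T:\limsup_n\|u_nx\|\le\varepsilon\}$ is dense for each $\varepsilon>0$. Then $u$ is a rigidity sequence.
\end{lem}

\begin{proof}
Put $n_0:=0$ and $\rho_0:=1$. For $q=1,2,\ldots$, choose in this order:
\begin{itemize}
\item a point $a_q\in D_{1/q}\setminus\{a_1,\ldots,a_{q-1}\}$, with $\|a_q-a_{\lfloor q/2\rfloor}\|\le\rho_{q-1}$ if $q\ge2$;
\item an integer $n_q>n_{q-1}$ such that $\|u_na_p\|\le2/p$ for all $p\le q$ and $n\ge n_q$;
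\item a real $\rho_q\in(0,\rho_{q-1}/2]$ such that $2\rho_qu_{n_q}\le1/q$ and $\|a_p-a_{p'}\|\ge5\rho_q$ for all $p<p'\le q$.
\end{itemize}
Set $J_1:=[0,1)$, and let $J_{2q}$ and $J_{2q+1}$ be the two half-open halves of $J_q$. Define $f_q:J_1\to\T$ as follows: $f_1$ is constantly $a_1$, while $f_q$ equals $a_q$ on $J_q$ and $f_{q-1}$ elsewhere. Note that $f_{q-1}=a_{\lfloor q/2\rfloor}$ on $J_q$, and that $f_q$ takes only values $a_p$ with $q/2\le p\le q$. Hence $(f_q)$ converges uniformly to a Borel function $f$, and $\|f-f_q\|\le2\rho_q$ everywhere. Let $\mu$ be the image of Lebesgue measure under $f$.

If $q\ge2$ and $n_{q-1}\le n\le n_q$, then
$$
\int_\T\|u_nx\|\,\mathrm d\mu(x)\le2\rho_qu_n+|J_q|+\int_0^1\|u_nf_{q-1}(t)\|\,\mathrm dt\le\frac1q+\frac2q+\frac4{q-1}.
$$
So the left-hand side tends to $0$. For $q=2^{k+1}-1$, the function $f_q$ takes $2^k$ values, each on a set of measure $2^{-k}$, and these values are at least $5\rho_q$ apart. Thus each level set of $f$ has measure at most $2^{-k}$. Since $k$ is arbitrary, $\mu$ is nonatomic.
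\end{proof}

All our lower bounds in infinite exponent come from the reduction below. Each node of a tree gets a point of $X$ very close to that of its parent, and a tolerance which decreases with its depth. Roughly, an element of $\sH(u)$ can stay near the point of a given node only for a finite time, and must then move on to a child.

\begin{prop}\label{prop:reduction}
Suppose that $G$ has infinite exponent, and let $H\le X$ be countable. There is a continuous map $\Tr\to G^\N$, $T\mapsto u^T$, with the following properties\textup{:}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{red:1} if $T\in\IF$, then $\sH(u^T)$ is uncountable and dense in $X$\textup{;}
\item\label{red:2} for all $T$ and $\varepsilon>0$, the set $\{x\in X:\limsup_n\|u^T_nx\|\le\varepsilon\}$ is dense\textup{;}
\item\label{red:3} if $T\notin\IF$, then $\sH(u^T)=H$.
\end{enumerate}
If $G=\Z$ and $\lim_n\psi_n=\infty$, we may also require that each $u^T$ is a strictly increasing sequence of positive integers with $u^T_{n+1}/u^T_n\le\psi_n$ for all large $n$.
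\end{prop}

\begin{proof}
Write $H=\{e_0,e_1,\ldots\}$, with repetitions allowed, and set
$$
E_j:=\{e_0,\ldots,e_j\}\qquad\text{and}\qquad P_j:=P(E_j,2^{-j})\subseteq H.
$$
By a \emph{node} we mean a nonempty finite sequence in $\N$. Nodes of length one are \emph{roots}. Any other node is a \emph{child} of its \emph{parent}, obtained by deleting its last term. List the nodes without repetitions as $s_0,s_1,\ldots$, each after its parent. Let $p(i)$ be the index of the parent of $s_i$, with $p(i):=i$ if $s_i$ is a root. The length $|s_i|$ is at most $i+1$, so
\begin{equation}\label{eq:weights}
w_i:=2^{-|s_i|}\ge2^{-i-1}.
\end{equation}

\medskip

\emph{The parameters.} By Lemma \ref{lem:generic}, there is a dense sequence $(\beta_k)$ in $X$ which is independent over $H$. Put $\alpha_i:=\beta_k$ whenever $s_i=(k)$. We define the remaining points $\alpha_i$ recursively, together with reals $\delta_j,r_j$ and finite sets $Z_j\subseteq G$. Start with $\delta_{-1}=r_{-1}:=1$ and $Z_{-1}:=\{0\}$.

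At stage $j\ge0$, the points $\alpha_0,\ldots,\alpha_j$ and $\alpha_{p(j+1)}$ are already defined, and $(\alpha_i)_{i\le j}$ is independent over $H$. Consider the finite set
$$
Y_j:=\Big\{h+\sum_{i\le j}c_i\alpha_i+c_{j+1}\alpha_{p(j+1)}:\ h\in P_j\cup P_{j+1},\ c_i\in\Z,\ \sum_{i\le j+1}|c_i|\le2^{j+1}\Big\}
$$
and, for $I\subseteq\{0,\ldots,j\}$, the Bohr set
$$
B_j(I):=\{g\in G:\|ge\|<2^{-j}\text{ for all }e\in E_j,\ \ \|g\alpha_i\|<w_i\text{ for all }i\in I\}.
$$
We make four choices, in this order.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Pick $\delta_j\in(0,\delta_{j-1}/2]$ such that distinct points of $Y_j$ are at distance at least $3\delta_j$.
\item\label{C2} By Lemma \ref{lem:bohr}, pick a finite $Z_j\supseteq Z_{j-1}$ so large that the following holds for all $I\subseteq\{0,\ldots,j\}$ and all integers $k\in[6,j+6]$. The set
$$
C_j(I):=B_j(I)\cap(Z_j\setminus Z_{j-1})
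$$
is nonempty, and each $x$ with $\max_{g\in C_j(I)}\|gx\|\le1/k$ is at distance less than $\delta_j$ from a point $h+\sum_{i\in I}c_i\alpha_i$ with $h\in P_j$, $c_i\in\Z$, and $\sum_{i\in I}|c_i|w_i\le1/k$.
\item\label{C3} Pick $r_j\in(0,r_{j-1}/2]$ such that $2^{j+1}r_j\le\delta_j$, and such that $\|gx\|\le2^{-j}$ whenever $g\in Z_j$ and $d(x,0)\le2r_j$.
\item\label{C4} If $s_{j+1}$ is not a root, use Lemma \ref{lem:generic} to pick $\alpha_{j+1}$ within distance $r_j$ of $\alpha_{p(j+1)}$ and independent over the group generated by $H$, all the $\beta_k$, and $\alpha_0,\ldots,\alpha_j$.
\end{enumerate}
The whole family $(\alpha_i)_{i\in\N}$ is then independent over $H$. In addition,
\begin{equation}\label{eq:parent}
\forall j\in\N,\qquad d(\alpha_{j+1},\alpha_{p(j+1)})\le r_j,
\end{equation}
the distance being $0$ when $s_{j+1}$ is a root. None of these choices involves a tree.

\medskip

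\emph{The sequences.} For $T\in\Tr$, let $F(T)$ be the set of nodes $(k,a_1,\ldots,a_\ell)$ such that
$$
\ell\le k\qquad\text{or}\qquad(\lfloor a_1/2\rfloor,\ldots,\lfloor a_\ell/2\rfloor)\in T.
$$
Together with the empty sequence, $F(T)$ is a tree. A sequence $(k,a_1,a_2,\ldots)$ is a branch of it if and only if $(\lfloor a_1/2\rfloor,\lfloor a_2/2\rfloor,\ldots)$ is a branch of $T$. Thus $F(T)$ has no branch if $T\notin\IF$, and has uncountably many branches through each root if $T\in\IF$.

Put $I_j:=\{i\le j:s_i\in F(T)\}$ and $C_j:=C_j(I_j)$. Let $u^T$ list the elements of $C_0$, then those of $C_1$, and so on, each block being ordered by a fixed linear order on $G$. The blocks are finite and nonempty, and each depends on finitely many coordinates of $T$. Hence $T\mapsto u^T$ is continuous. Note that $x\in\sH(u^T)$ if and only if $\lim_j\max_{g\in C_j}\|gx\|=0$. In particular, $H\subseteq\sH(u^T)$.

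\medskip

\emph{Proof of \ref{red:1} and \ref{red:2}.} Given $z\in\N^\N$, let $i_1<i_2<\cdots$ be the indices of its initial segments of lengths $1,2,\ldots$. By \eqref{eq:parent}, we have $d(\alpha_{i_{q+1}},\alpha_{i_q})\le r_{i_{q+1}-1}$. Since $\sum_{l\ge j}r_l\le2r_j$, the points $\alpha_{i_q}$ converge to some $x_z\in X$, and
\begin{equation}\label{eq:tail}
d(\alpha_{i_{q'}},\alpha_{i_q})\le2r_j\quad\text{and}\quad d(x_z,\alpha_{i_q})\le2r_j\qquad\text{if }i_q\le j<i_{q+1}\text{ and }q'\ge q.
\end{equation}
If $z$ is a branch of $F(T)$ and $i_q\le j<i_{q+1}$, then $i_q\in I_j$. So \ref{C3} and \eqref{eq:tail} give
$$
\forall g\in C_j,\qquad\|gx_z\|\le\|g\alpha_{i_q}\|+2^{-j}\le2^{-q}+2^{-j}.
$$
It follows that $x_z\in\sH(u^T)$.

The map $z\mapsto x_z$ is injective. Indeed, if $z\neq z'$ and $j$ is large, \eqref{eq:tail} places $x_z$ and $x_{z'}$ within $2r_j$ of two different points among $\alpha_0,\ldots,\alpha_j$. These belong to $Y_j$, so their distance is at least $3\delta_j>4r_j$.

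Next, let $j(k)$ be the index of the root $(k)$. By \eqref{eq:tail} with $q=1$ and $j=j(k)$, all points $x_z$ and $\alpha_i$ such that $z$, respectively $s_i$, starts with $k$ lie within $2r_{j(k)}$ of $\beta_k$. We have $\lim_kr_{j(k)}=0$, and each tail of $(\beta_k)$ is dense because $X$ has no isolated points. Therefore a set which contains one such point for every large $k$ is dense. This completes the proof of \ref{red:1}. It also gives \ref{red:2}: the node $s_i=(k,0,\ldots,0)$ of length $k+1$ always belongs to $F(T)$, and so $\limsup_n\|u^T_n\alpha_i\|\le2^{-k-1}$.

\medskip

\emph{Proof of \ref{red:3}.} Suppose that $T\notin\IF$, and fix $x\in\sH(u^T)$. There is $j_0$ such that $\max_{g\in C_j}\|gx\|\le1/6$ for all $j\ge j_0$. For these $j$, let $k_j$ be the largest integer $k\le j+6$ with $\max_{g\in C_j}\|gx\|\le1/k$. Then $k_j\ge6$ and $k_j\to\infty$. By \ref{C2}, there are points
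$$
y_j=h_j+\sum_{i\le j}c_{j,i}\alpha_i\qquad(j\ge j_0)
$$
with $h_j\in P_j$ and $c_{j,i}\in\Z$, such that $c_{j,i}=0$ whenever $s_i\notin F(T)$, and
\begin{equation}\label{eq:approx}
d(x,y_j)<\delta_j\qquad\text{and}\qquad\sum_{i\le j}|c_{j,i}|w_i\le\frac1{k_j}.
\end{equation}
By \eqref{eq:weights}, we have $\sum_{i\le j}|c_{j,i}|\le2^j$.

Let us compare two consecutive approximations. Put
$$
y_{j+1}':=h_{j+1}+\sum_{i\le j}c_{j+1,i}\alpha_i+c_{j+1,j+1}\alpha_{p(j+1)}.
$$
Both $y_j$ and $y'_{j+1}$ belong to $Y_j$. By \eqref{eq:parent} and \ref{C3}, we have $d(y_{j+1},y'_{j+1})\le2^{j+1}r_j\le\delta_j$. Hence $d(y_j,y'_{j+1})<3\delta_j$, and \ref{C1} yields $y_j=y'_{j+1}$. As $(\alpha_i)$ is independent over $H$, we obtain the following for all $j\ge j_0$:
\begin{itemize}
\item $h_{j+1}=h_j$, and $c_{j+1,i}=c_{j,i}$ for each $i\le j$ with $i\neq p(j+1)$;
\item if $s_{j+1}$ is a root, then $c_{j+1,j+1}=0$;
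\item if $s_{j+1}$ is not a root, then $c_{j+1,p(j+1)}+c_{j+1,j+1}=c_{j,p(j+1)}$.
\end{itemize}
Write $s_l\succeq s_i$ if $s_l$ extends or equals $s_i$. If $i\le j$ and $s_{j+1}$ is not a root, then $s_{j+1}\succeq s_i$ if and only if $s_{p(j+1)}\succeq s_i$. Consequently, the integer
$$
m_i:=\sum_{l\le j,\ s_l\succeq s_i}c_{j,l}
$$
does not depend on the choice of $j\ge\max\{i,j_0\}$. For each such $j$,
\begin{equation}\label{eq:flow}
m_i=c_{j,i}+\sum_{\substack{l\le j\\ s_l\text{ is a child of }s_i}}m_l.
\end{equation}

Assume that $m_i\neq0$. Then some extension of $s_i$ lies in $F(T)$, so $s_i\in F(T)$. Choose $j\ge\max\{i,j_0\}$ with $1/k_j<w_i$. By \eqref{eq:approx}, the integer $c_{j,i}$ is zero. Thus \eqref{eq:flow} provides a child $s_l$ of $s_i$ with $m_l\neq0$. Repeating this argument produces a branch of $F(T)$, which is impossible.

Therefore $m_i=0$ for all $i$. By \eqref{eq:flow}, all the $c_{j,i}$ vanish, so $y_j=h_{j_0}$ for every $j\ge j_0$. Since $\delta_j\to0$, we conclude that $x=h_{j_0}\in H$.

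\medskip

\emph{The case $G=\Z$.} Set $Q_j:=2^{(j+1)(2j+2)}$. We claim that
\begin{equation}\label{eq:dirichlet}
B_j(I)\cap[N,Q_jN]\neq\emptyset\qquad\text{for all integers }N\ge1\text{ and }I\subseteq\{0,\ldots,j\}.
\end{equation}
To see this, split $\T^{2j+2}$ into $Q_j$ half-open cubes of side $2^{-j-1}$. Two of the points $qN(e_0,\ldots,e_j,\alpha_0,\ldots,\alpha_j)$, with $0\le q\le Q_j$, lie in the same cube. By \eqref{eq:weights}, the positive difference of the corresponding integers $qN$ belongs to $B_j(I)$.

Fix integers $M_j$ such that $\psi_n\ge2Q_{j+1}Q_{j+2}$ for all $n\ge M_j$. The requirement in \ref{C2} is preserved when $Z_j$ is enlarged. So we may take $Z_j=[-N_j,N_j]\cap\Z$, with $N_j$ so large that each $C_j(I)$ has at least $M_j$ positive elements. The blocks $C_j$ are then symmetric and omit $0$. We let $u^T$ list only their positive elements, in increasing order; this does not affect any of the arguments above.

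Suppose that $u^T_n\in C_j$ with $j\ge1$, so that $n\ge M_{j-1}$. By \eqref{eq:dirichlet}, the least element of $B_j(I_j)$ above $u^T_n$ is at most $2Q_ju^T_n$. If it does not exceed $N_j$, it equals $u^T_{n+1}$. Otherwise $N_j+1\le2Q_ju^T_n$, and $u^T_{n+1}$ is the least element of $B_{j+1}(I_{j+1})$ above $N_j$, which is at most $Q_{j+1}(N_j+1)$. In both cases, $u^T_{n+1}/u^T_n\le2Q_jQ_{j+1}\le\psi_n$.
\end{proof}

\medskip

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Each map $(u,x)\mapsto u_nx$ is continuous on $G^\N\times X$, so $\mathcal H:=\{(u,x):x\in\sH(u)\}$ is Borel. Let $\pi$ be the projection onto $G^\N$, and let $(U_k)$ be a base of nonempty open subsets of $X$.

\ref{up:1} By \eqref{eq:dense}, the set $\TB(G)=\bigcap_k\pi[\mathcal H\cap(G^\N\times U_k)]$ is a countable intersection of analytic sets.

\ref{up:2} By the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem 29.19]{Kec}, the points at which an analytic set has an uncountable section form an analytic set.

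\ref{up:3} The condition $H\subseteq\sH(u)$ is Borel, as $H$ is countable. The reverse inclusion fails exactly on the analytic set $\pi[\mathcal H\setminus(G^\N\times H)]$.

\ref{up:4} By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, a Borel set with countable sections has a Borel projection. Hence $\TB(G)\cap\mathcal A=\bigcap_k\pi[\mathcal H\cap(\mathcal A\times U_k)]$ is Borel.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:reduction} with $H=\{0\}$. By \eqref{eq:dense}, we have $T\in\IF$ if and only if $u^T\in\TB(\Z)$. Since $\IF$ is complete analytic and $\TB(\Z)$ is analytic, the claim follows.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Use the last part of Proposition \ref{prop:reduction}, again with $H=\{0\}$. By item \ref{red:2} and Lemma \ref{lem:rigid}, each $u^T$ is a rigidity sequence, so it belongs to the set in \ref{gr:a}. The preimage of a separating Borel set under $T\mapsto u^T$ would be $\IF$, which is not Borel.

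For \ref{gr:b}, we transform each strictly increasing sequence $u$ of positive integers into a sequence $v$ as follows. Put $k_0:=0$ and
$$
v_{2n}:=u_{k_n},\qquad v_{2n+1}:=Ru_{k_n}+u_n,\qquad k_{n+1}:=\min\{k:u_k\ge Rv_{2n+1}\}.
$$
The map $u\mapsto v$ is continuous, $(k_n)$ is strictly increasing, and $v_{n+1}/v_n\ge R$ for all $n$. Moreover, for all $x\in\T$,
$$
\|v_{2n+1}x\|\le R\|u_{k_n}x\|+\|u_nx\|\qquad\text{and}\qquad\|u_nx\|\le\|v_{2n+1}x\|+R\|v_{2n}x\|.
$$
Hence $\sH(v)=\sH(u)$, and $v$ is a rigidity sequence whenever $u$ is. We conclude as before, using the composition of $T\mapsto u^T$ with $u\mapsto v$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:groups}]
If $G$ has infinite exponent, the proof of Theorem \ref{thm:main} applies without change.

Suppose that $NG=\{0\}$ with $N\ge1$. Then $gx$ always lies in the finite group $\frac1N\Z/\Z$, so $x\in\sH(u)$ if and only if $u_nx=0$ for all large $n$. In other words, $\sH(u)$ is the union of the annihilators of the groups $G_m(u):=\langle u_n:n\ge m\rangle$. By duality, the annihilator of $\sH(u)$ is $\bigcap_mG_m(u)$. A subgroup of $X$ is dense exactly when its annihilator is trivial, hence
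$$
\TB(G)=\bigcap_{g\in G\setminus\{0\}}\ \bigcup_{m\in\N}\{u\in G^\N:g\notin G_m(u)\}.
$$
The innermost sets are closed, so $\TB(G)$ is $F_{\sigma\delta}$.

Since $G$ is infinite and has finite exponent, $\{g\in G:pg=0\}$ is infinite for some prime $p$. Choose in it a sequence $(b_i)$ which is linearly independent over $\Z/p\Z$. For $a\in\N^\N$, put $u_n:=b_{a_n}$. Then $\bigcap_mG_m(u)$ is spanned by the $b_i$ such that $i$ occurs infinitely often in $a$. Thus $u\in\TB(G)$ if and only if $\lim_na_n=\infty$. The map $a\mapsto u$ is continuous, and $\{a\in\N^\N:\lim_na_n=\infty\}$ is $F_{\sigma\delta}$-complete \cite[Exercise 23.2]{Kec}. Therefore so is $\TB(G)$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:char}]
Both sets are coanalytic by Proposition \ref{prop:upper}. Under the map of Proposition \ref{prop:reduction}, both have preimage $\Tr\setminus\IF$, which is complete coanalytic.
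\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:rotation}]
The set is the projection of the Borel set of pairs $(u,x)$ with $x\in\sH(u)$ irrational, hence it is analytic. Every uncountable subset of $\T$ contains an irrational point. So its preimage under the map of Proposition \ref{prop:reduction}, with $H=\{0\}$, is $\IF$.
\end{proof}

\begin{rmk}
By \eqref{eq:dense}, $u$ is a TB-sequence when each closed ball $K\subseteq X$ of positive radius contains a point $x$ such that, for every $\varepsilon>0$, we have $\|u_nx\|\le\varepsilon$ for all large $n$. If $x$ is allowed to depend on $\varepsilon$, this becomes the condition in Proposition \ref{prop:reduction}\ref{red:2}. The latter is $F_{\sigma\delta}$, because countably many balls suffice and each set
$$
\{u\in G^\N:\exists x\in K\ \forall n\ge m,\ \|u_nx\|\le\varepsilon\}
$$
is closed by compactness. Hence the failure of Borelness in Theorem \ref{thm:main} comes from asking that a single point work for all $\varepsilon$.
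\end{rmk}

\end{document}
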